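\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\vep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Fock weights for de Branges spaces]
{Fock weights for de Branges spaces:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a paper by Baranov and Bommier-Hato identifies every
de Branges space with a Fock-type space whose weight is built from the level
sets of the associated inner function. It is shown that this theorem is false
as stated, because the weight can be too large. After a cut-off is inserted in
the weight, the theorem holds for every de Branges space and has a short
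elementary proof. The cut-offs that work are described exactly.
\end{abstract}

\maketitle

\section{Introduction}

The norm of a de Branges space is an integral over the real line, while the
norm of a Fock-type space is an integral over the plane. Baranov and
Bommier-Hato \cite{bb} discovered that a norm of the first kind is always
equivalent to a norm of the second kind. The purpose of this note is to correct
their main theorem and to give a simpler proof of the corrected statement.

\subsection{The two classes of spaces}
Let $W$ be a positive measurable function on $\C$, bounded away from zero on
compact sets, and let $m$ be planar Lebesgue measure. The {\it Fock-type space}
$\FF_W$ consists of the entire functions $F$ with
$$
\|F\|_{\FF_W}^2=\int_\C |FW|^2\,dm<\infty .
$$

Write $F^\sharp(z)=\overline{F(\overline z)}$. By a {\it Hermite--Biehler
function} we mean an entire function $E$ with no real zeros such that
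$|E^\sharp|<|E|$ in the upper half-plane $\C^+$. The {\it de Branges space}
$\HH(E)$ (see \cite{db}) consists of the entire functions $F$ for which both
$F/E$ and $F^\sharp/E$ lie in the Hardy space $H^2=H^2(\C^+)$. Its norm is
$\|F\|_E=\|F/E\|_{L^2(\R)}$. An equality $\HH(E)=\FF_W$ means that the sets
coincide and the norms are equivalent. As in \cite{bb}, we then call $W$ a
{\it representing weight}.

Radial representing weights exist only for rather small de Branges spaces; see
the work of Baranov, Belov and Borichev \cite{bbb,bbb1}. Non-radial ones were
introduced in \cite{bb}, and it is noted in \cite{abbh} that the more general
Cauchy--de Branges spaces have them as well.

Two general constructions are offered in \cite{bb}. One uses spectral data
\cite[Theorem 6.1]{bb} and is not in question here. The other uses level sets
and is the main result of that paper \cite[Theorem 2.2]{bb}. We show that this
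result fails for some $E$, so that it cannot be proved in its original form. We
prove the inclusion in it that is true, and we obtain the other inclusion, for
all $E$, after a sharp modification of the weight. All references to \cite{bb}
are to the arXiv version.

\section{Main results}

\subsection{The level set weight}
Throughout, $z=x+iy$ and $0<\vep<\delta<1$. The notation $U\lesssim V$ means
that $U\le CV$ for a constant $C$, and $U\asymp V$ means that
$U\lesssim V\lesssim U$. All weights are defined on $\C^+\cup\R$ and extended to
$\C$ by the rule $W(\overline z)=W(z)$.

The function $\Theta=E^\sharp/E$ is a nonconstant inner function, analytic
across $\R$. Put
$$
\Omega_\vep=\{z\in\C^+:|\Theta(z)|<\vep\},\qquad
\Omega_\delta^c=(\C^+\cup\R)\setminus\Omega_\delta,\qquad
d_\vep(z)={\rm dist}\,(z,\Omega_\vep).
$$
The set $\Omega_\vep$ is nonempty, since otherwise $1/\Theta$ would be inner
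too. For real $x$ we abbreviate $d(x)=d_\vep(x)$. This function is positive and
$1$-Lipschitz on $\R$.

The assertion of \cite[Theorem 2.2]{bb} is that $\HH(E)=\FF_W$ for every $E$,
where
\begin{equation}\label{old}
W(z)=W_0(z)\bigg(1+\frac{\chi_{\Omega_\delta^c}(z)}{d_\vep(z)^{1/2}}\bigg),
\qquad W_0(z)=\frac1{|E(z)|(1+y)} .
\end{equation}

\subsection{The corrected theorem}
By a {\it cut-off} we mean a Borel function $\kappa:[0,\infty)\to[0,1]$ which
equals $1$ on some interval $[0,a]$, $a>0$. Define
\begin{equation}\label{new}
W_\kappa(z)=W_0(z)\bigg(1+
\Big(\frac{\kappa(y/d(x))}{d_\vep(z)}\Big)^{1/2}\chi_{\Omega_\delta^c}(z)\bigg).
\end{equation}
The choice $\kappa\equiv1$ gives the weight \eqref{old}. The choice
$\kappa=\chi_{[0,a]}$ only replaces the set $\Omega_\delta^c$ in \eqref{old} by
its part where $y\le a\,d(x)$.

\begin{theorem}\label{main}
Let $\HH(E)$ be a de Branges space, let $0<\vep<\delta<1$, and let $\kappa$ be a
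cut-off. Then $\FF_{W_\kappa}\subset\HH(E)$. If
\begin{equation}\label{dini}
\int_0^\infty\frac{\kappa(t)}{1+t}\,dt<\infty,
\end{equation}
then $\HH(E)=\FF_{W_\kappa}$. The constants in the norm estimates depend only on
$\vep$, $\delta$ and $\kappa$.
\end{theorem}

Condition \eqref{dini} cannot be weakened.

\begin{theorem}\label{counter}
Let $\kappa$ be a cut-off for which \eqref{dini} fails. Then there are a
Hermite--Biehler function $E$ and a function $F\in\HH(E)$ such that
$F\notin\FF_{W_\kappa}$ for every pair $0<\vep<\delta<1$. In particular
\textup(take $\kappa\equiv1$\textup), Theorem 2.2 of \cite{bb} is false.
\end{theorem}

The error in \cite{bb} is the relation $d_\vep(z)\asymp d_\vep(x)$,
$z\in\Omega_\delta^c$, on which the proof of $\HH(E)\subset\FF_W$ relies. It
comes from the first inequality in \cite[(3.6)]{bb}. Both fail for
$\Theta(z)=(z-i)/(z+i)$ and $z=iy$ with $y$ large. The correct relation is
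$d_\vep(z)\asymp y+d_\vep(x)$ (Lemma \ref{dist}). Whenever the relation used in
\cite{bb} does hold, even just for $y\le1$, we recover the original statement.

\begin{corollary}\label{cor}
If $d_\vep(z)\lesssim d_\vep(x)$ for all $z\in\Omega_\delta^c$ with $y\le1$,
then $\HH(E)=\FF_W$ for the weight \eqref{old}.
\end{corollary}

\subsection{Comparison with the earlier argument}
The argument in \cite{bb} has four main ingredients: a two-sided estimate of
$d_\vep$ in terms of reproducing kernels, extending one from \cite{bar}; a
Whitney decomposition of $\R$; a criterion of de Branges for the Smirnov class;
and the Volberg--Treil embedding theorem. None of them is needed here. Apart
from the Schwarz--Pick lemma and the mean value inequality, the proof of Theorem
\ref{main} uses only the Hardy--Littlewood maximal theorem
\cite[Chapter II, Theorem 3.1]{ga}: with an absolute constant $C$,
\begin{equation}\label{max}
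\int_\R\sup_{y>0}|f(x+iy)|^2\,dx\le C\int_\R|f(x)|^2\,dx,\qquad f\in H^2 .
\end{equation}

We keep one idea from \cite{bb}, namely to apply the mean value inequality in
discs centred on $\R$ and to reflect their lower halves. Also, the auxiliary
weight \cite[(4.1)]{bb}, which is built on Whitney squares, is a truncation of
the same kind as \eqref{new} with $\kappa=\chi_{[0,a]}$.

\subsection{Organization of the paper}
Section \ref{level} describes $d_\vep$ off the real line. Theorem \ref{main} and
Corollary \ref{cor} are proved in Section \ref{proof}. Section \ref{example}
contains the counterexample and does not depend on the two preceding sections.

\section{Distances to the level sets}\label{level}

Let $D(x,r)$ be the open disc with centre $x\in\R$ and radius $r$. By the
definition of $d(x)$,
\begin{equation}\label{refl}
|E(\overline\zeta)|=|\Theta(\zeta)E(\zeta)|\ge\vep|E(\zeta)|>0,
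\qquad \zeta\in D(x,d(x))\cap\C^+ .
\end{equation}
In particular, $E$ has no zeros in $D(x,d(x))$.

\begin{lemma}\label{dist}
Let $z=x+iy\in\C^+$.
\begin{enumerate}
\item[(i)] If $z\in\Omega_\delta^c$, then
$\frac{\delta-\vep}{3}\,(y+d(x))\le d_\vep(z)\le y+d(x)$.
\smallskip
\item[(ii)] If $y\le\frac{\vep(1-\delta)}2\,d(x)$, then $z\in\Omega_\delta^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The upper bound is the triangle inequality. For $\zeta\in\Omega_\vep$, the
Schwarz--Pick lemma gives
$$
\frac{|z-\zeta|}{|z-\overline\zeta|}\ge
\frac{|\Theta(z)-\Theta(\zeta)|}{|1-\overline{\Theta(\zeta)}\Theta(z)|}
\ge\frac{\delta-\vep}2 .
$$
Since $|z-\overline\zeta|^2\ge y^2+|x-\zeta|^2\ge(y+d(x))^2/2$, the lower bound
follows.

(ii) By \eqref{refl}, $\Theta$ is analytic in $D(x,d(x))$ and
$|\Theta|\le1/\vep$ there. The Schwarz lemma yields
$|\Theta(z)-\Theta(x)|\le 2y/(\vep d(x))\le1-\delta$. As $|\Theta(x)|=1$, we get
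$|\Theta(z)|\ge\delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Membership in $H^2$ will come from the following lemma. It is a variant of the
classical convexity of integral means over parallel lines, which goes back to
Hardy, Ingham and P\'olya \cite{hip}.

\begin{lemma}\label{convex}
Let $f$ be analytic in a neighbourhood of $\C^+\cup\R$, and put
$M(y)=\int_\R|f(x+iy)|^2dx$. If $M(0)<\infty$ and
$\int_0^\infty M(y)(1+y)^{-2}dy<\infty$, then $f\in H^2$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\psi(0)=1$. Put
$C=\max|\psi''|$ and
$$
M_R(y)=\int_\R|f(x+iy)|^2\,\psi(x/R)\,dx .
$$
Since $\Delta|f|^2\ge0$, two integrations by parts in $x$ give
$M_R''\ge-CR^{-2}M$. Hence, for $0<y<T$,
\begin{align*}
M_R(y)&=\Big(1-\frac yT\Big)M_R(0)+\frac yT M_R(T)
-\int_0^T\Big(\min(y,s)-\frac{ys}T\Big)M_R''(s)\,ds\\
&\le M(0)+\frac yT M(T)+\frac{Cy}{R^2}\int_0^TM(s)\,ds .
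\end{align*}
Letting $R\to\infty$, we obtain $M(y)\le M(0)+yM(T)/T$ by Fatou's lemma. The
integrability assumption forces $\liminf_{T\to\infty}M(T)/T=0$. So
$M(y)\le M(0)$ for all $y>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For an entire function $F$ put $f=F/E$ and $g=F^\sharp/E$. These functions are
analytic in a neighbourhood of $\C^+\cup\R$, and $|f|=|g|$ on $\R$. By the
symmetry of the weight,
$$
\|F\|^2_{\FF_{W_\kappa}}=\int_{\C^+}uw\,dm,\qquad\text{where}\quad
u=|f|^2+|g|^2,\quad w=|E|^2W_\kappa^2 .
$$

{\bf Inclusion} $\FF_{W_\kappa}\subset\HH(E)$. Let $F\in\FF_{W_\kappa}$. With $a$
from the definition of a cut-off, put
$$
c=\tfrac14\min(a,\vep(1-\delta)),\qquad r(x)=c\min(1,d(x)),
$$
and let $\Lambda=\{x+iy:0<y<2r(x)\}$. For $z\in\Lambda$ we have $y<1$ and
$\kappa(y/d(x))=1$. Lemma \ref{dist} shows that $z\in\Omega_\delta^c$ and
$d_\vep(z)\le2d(x)$. Therefore
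\begin{equation}\label{low}
w(z)\ge\frac14\Big(1+\frac1{2d(x)}\Big)\ge\frac c{8r(x)},\qquad z\in\Lambda .
\end{equation}

Let $D_x=D(x,r(x))$. By \eqref{refl}, $f$ is analytic in $D_x$, and
$|f(\overline\zeta)|\le|g(\zeta)|/\vep$ for $\zeta\in D_x\cap\C^+$. Thus the mean
value inequality gives
$$
|f(x)|^2\le\frac1{\pi\vep^2r(x)^2}\int_{D_x\cap\C^+}u\,dm .
$$
The function $r$ is $\frac12$-Lipschitz. So if $\zeta=\xi+i\eta\in D_x\cap\C^+$,
then $\frac23r(\xi)\le r(x)\le2r(\xi)$, and consequently $\zeta\in\Lambda$ and
$|x-\xi|<2r(\xi)$. Integrating in $x$ and using Fubini's theorem and
\eqref{low}, we get
$$
\int_\R|f(x)|^2dx\le\frac9{\pi\vep^2}\int_\Lambda\frac{u(\zeta)}{r(\xi)}\,dm(\zeta)
\le\frac{72}{\pi c\vep^2}\,\|F\|^2_{\FF_{W_\kappa}} .
$$
Since also $w\ge(1+y)^{-2}$, Lemma \ref{convex} applies to $f$ and to $g$. Hence
$F\in\HH(E)$.

\medskip
{\bf Inclusion} $\HH(E)\subset\FF_{W_\kappa}$. Assume \eqref{dini}. By Lemma
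\ref{dist}(i), for every $x\in\R$,
$$
\int_0^\infty w(x+iy)\,dy\lesssim
\int_0^\infty\Big(\frac1{(1+y)^2}+\frac{\kappa(y/d(x))}{y+d(x)}\Big)dy
=1+\int_0^\infty\frac{\kappa(t)}{1+t}\,dt .
$$
If $F\in\HH(E)$, then $f,g\in H^2$, and \eqref{max} gives
\[
\int_{\C^+}uw\,dm\lesssim\int_\R\sup_{y>0}u(x+iy)\,dx\lesssim\|F\|_E^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the hypothesis and Lemma \ref{dist}(i), there is $a>0$ such that
$y\le a\,d(x)$ whenever $z\in\Omega_\delta^c$ and $y\le1$. Take
$\kappa=\chi_{[0,a]}$. Then $W=W_\kappa$ for $y\le1$. For $y>1$ both weights are
comparable to $W_0$, because $d_\vep(z)\gtrsim y$ on $\Omega_\delta^c$. Now apply
Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{example}

We place the zeros of $\Theta$ very densely along the positive half-axis, so that
$d(x)$ is small. We also place them so close to the axis that most vertical lines
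miss $\Omega_\delta$. On such a line, $\int_0^1dy/d_\vep(z)$ is at least
$\log(1/d(x))$. A logarithmic divergence of a similar kind appears, for a
different weight, in the example that ends \cite[Section 4]{bb}.

\begin{proof}[Proof of Theorem \ref{counter}]
{\bf Construction of $E$ and $F$.}
The function $\Phi(T)=\int_0^T\kappa(t)(1+t)^{-1}dt$ is nondecreasing and
unbounded. For each integer $k\ge1$ choose a positive integer $N_k$ with
$\Phi(N_k/2)\ge k+1$. (For $\kappa\equiv1$ one can take $N_k=6^{k+1}$.) Let
$x_0=0$, and let $x_1<x_2<\cdots$ be the points $k+j/N_k$, where $k\ge1$ and
$0\le j<N_k$. Put
$$
y_n=4^{-n}(x_{n+1}-x_n)\le4^{-n},\qquad z_n=x_n+iy_n,\qquad n\ge0 .
$$
Note that $z_0=i$. Let $A=A^\sharp$ be a Weierstrass product with simple zeros at
$x_1,x_2,\dots$ and no other zeros, and define
$$
E(z)=(z+i)A(z)\prod_{n\ge1}\frac{z-\overline z_n}{z-x_n}.
$$
The product converges because $\sum y_n<\infty$ and $x_n\to\infty$, and its poles
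are cancelled by the zeros of $A$. So $E$ is entire, its zeros are exactly the
points $\overline z_n$, and
$$
\Theta(z)=\frac{E^\sharp(z)}{E(z)}=\prod_{n\ge0}\frac{z-z_n}{z-\overline z_n}.
$$
Thus $E$ is a Hermite--Biehler function. Let $F(z)=E(z)/(z+i)$. Then
$F/E=1/(z+i)$ and $F^\sharp/E=\Theta/(z-i)$ belong to $H^2$, since $\Theta(i)=0$.
Hence $F\in\HH(E)$.

\medskip
{\bf The level sets.}
Fix any $0<\vep<\delta<1$. If $k\le x<k+1$, $k\ge1$, then $x$ lies within distance
$2/N_k$ of a zero of $\Theta$. So $d(x)\le2/N_k$, and
\begin{equation}\label{dense}
\Phi(1/d(x))\ge x,\qquad x\ge1 .
\end{equation}
Next, let $X=\{x\in\R:|x-x_n|\ge2^{-n}\text{ for all }n\ge0\}$. The set
$\R\setminus X$ has finite length. For $x\in X$ and all $y>0$,
$$
1-|\Theta(z)|^2\le\sum_{n\ge0}\bigg(1-\Big|\frac{z-z_n}{z-\overline z_n}\Big|^2\bigg)
=\sum_{n\ge0}\frac{4yy_n}{|z-\overline z_n|^2}
\le\sum_{n\ge0}\frac{2y_n}{|x-x_n|}.
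$$
The $n$th term of the last sum is at most $2^{1-n}$ and tends to $0$ as
$x\to+\infty$. So the sum tends to $0$ as $x\to+\infty$ in $X$. Hence there is
$R\ge1$ such that
\begin{equation}\label{lines}
x+iy\in\Omega_\delta^c\qquad\text{for all } x\in X_R:=X\cap[R,\infty)
\text{ and } y>0 .
\end{equation}

\medskip
{\bf The norm of $F$.}
For $0<y<1$ we have $|F(z)W_0(z)|^2\ge\frac1{4(x^2+4)}$. Using \eqref{lines}, the
triangle inequality $d_\vep(z)\le y+d(x)$, and then \eqref{dense}, we obtain
\begin{align*}
\|F\|^2_{\FF_{W_\kappa}}
&\ge\int_{X_R}\frac1{4(x^2+4)}\int_0^1\frac{\kappa(y/d(x))}{y+d(x)}\,dy\,dx\\
&=\int_{X_R}\frac{\Phi(1/d(x))}{4(x^2+4)}\,dx
\ge\int_{X_R}\frac{x\,dx}{4(x^2+4)}=\infty,
\end{align*}
because $X_R$ differs from $[R,\infty)$ by a set of finite length.
\end{proof}

\subsection{Final remarks}
In \cite[Theorem 2.1]{bb} the level set theorem is used to show that
$\HH(E)=\FF_{W_0}$ when $\Theta'$ is bounded on $\R$. This consequence remains
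true. Indeed, Julia's lemma gives
$$
\frac{1-|\Theta(x+iy)|}{1+|\Theta(x+iy)|}\le\frac y2\,|\Theta'(x)|,
$$
so $\inf_\R d>0$ in this case. Lemma \ref{dist}(i) then shows that
$W_\kappa\asymp W_0$ for every cut-off, and Theorem \ref{main} applies. We make no
claim about the corollaries in \cite{bb} on one-component inner functions, whose
proofs rely on the faulty relation.

By Theorem \ref{main}, the inclusion $\FF_W\subset\HH(E)$ always holds for the
weight \eqref{old}. Corollary \ref{cor} gives a sufficient condition for equality,
and Theorem \ref{counter} shows that some condition is needed.

\medskip\noindent
{\bf Problem.} Characterize, in terms of $\Theta$, the de Branges spaces for which
the weight \eqref{old} is representing.

\end{document}
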